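# Random multi-index matchings: when the cavity prediction is exact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Mézard and Rivoire predicted that the random $d$-index matching problem with $d\ge3$ is replica symmetric until its entropy vanishes, and frozen afterwards. They listed necessary conditions for this scenario. We prove, for every $d\ge 3$, that two conditions of this kind are sufficient: stability of the replica symmetric solution and positivity of the one-step complexity. We verify both at high temperature, which gives an unconditional exact free energy, including for $d=3$ and $d=4$. We also show that the predicted cost is always a lower bound and that the model has no first-order transition. We do not verify the two conditions at the freezing point, so the predicted numerical values of the optimum remain conditional.

## I. Introduction

The cavity method gives precise predictions for random optimization problems, but each prediction rests on an Ansatz for the Gibbs measure. The multi-index matching problem is a good place to ask when such an Ansatz can be justified. Martin, Mézard and Rivoire [1] argued that for $d\ge3$ the replica symmetric (RS) solution holds until its entropy vanishes, at an inverse temperature $\beta_s$. The system then freezes, and the optimal cost is the RS energy at $\beta_s$.

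In support of this picture they tested numerically that the RS solution is stable and that no one-step transition comes earlier. They presented these conditions as necessary. That leaves open the possibility of a phase which neither test detects.

We remove this possibility. Our main result, Theorem 3, states that precise forms of the two conditions imply the RS formula, with no assumption on the Gibbs measure. If they hold up to $\beta_s$, the whole frozen scenario follows. Three further results are unconditional and hold for every $d\ge3$:

- The free energy is continuously differentiable (Theorem 1).
- The prediction of [1] is a lower bound on the optimal cost (Theorem 2).
- The RS formula is exact on an interval of high temperatures (Theorem 4).

We fall short of proving the values $3.126$ ($d=3$) and $7.703$ ($d=4$) given in [1]. What remains for them is to check two explicit properties of distributional equations.

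After the definitions and a review of earlier work, we construct the thermodynamic limit and bound it by the RS solution. We then prove the main theorem, and finally treat high temperatures.

## II. Multi-index matchings

### A. Definitions

Fix $d\ge3$ and sets $A_1,\dots,A_d$ of $M$ nodes each. Every $d$-uplet $a\in A_1\times\dots\times A_d$ has an independent exponential cost $c_a$ of mean one, rescaled as $\xi_a=M^{d-1}c_a$. A perfect matching $\mathcal M$ covers each node exactly once and has energy $E(\mathcal M)=\sum_{a\in\mathcal M}\xi_a$. Write $E_0$ for the minimal energy, and

$$Z=\sum_{\mathcal M}e^{-\beta E(\mathcal M)},\qquad \phi_M(\beta)=\frac1M\mathbb E\ln Z,\qquad \mathcal C=\lim_{M\to\infty}\frac{\mathbb E E_0}{M}.$$

The free energy is $-\phi_M/\beta$. We put $\theta=1/\beta$ and treat only this $d$-partite version.

### B. Physical approach

The case $d=2$ was solved by Mézard and Parisi [2], and the case $d\ge3$ was analyzed in [1]. The one-step equations at Parisi parameter $m=1$ are equivalent to a reconstruction problem on a tree [3]. The vanishing of their complexity is the accepted criterion for condensation [4].

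### C. Mathematical approach

For $d=2$, Aldous proved the $\zeta(2)$ limit [5], and Shkrob recently obtained the free energy at every temperature [6]. For $d\ge3$, the bounds of Frieze and Sorkin [7] were sharpened by Frankston, Kahn, Narayanan and Park [8, Theorem 1.7 and Corollary 1.8]. Their result gives a constant $K_0=K_0(d)$ such that

$$\mathbb E E_0\le K_0M,\qquad \mathbb P(E_0\le K_0M)\to1. \tag{1}$$

The condensation criterion was proved in [9] for a class of models with uniform cavity marginals. That class excludes matchings, whose marginals depend on the costs. Second moment criteria for realizing a tree process on a random graph are given in [10].

Our interpolations follow the ideas of [11, 12], and our use of neighborhood types follows [13].

### D. Computer science approach

Two ideas come from this side. One is to compare a random instance with a planted one [14]. The other is spatial coupling and threshold saturation, developed for error-correcting codes [15, 16] and carried over to constraint satisfaction in [17]. Its use as a proof technique is due to [18]. Lemma 2 below adapts the potential argument of [16] to asymmetric channels in a random environment.

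## III. Scaling and the thermodynamic limit

### A. Poisson formulation

Let each $d$-uplet carry a Poisson process of costs of rate $M^{1-d}$, every point being a hyperedge. The smallest point has the law of $\xi_a$. By Jensen's inequality, the other points raise $\mathbb E\ln Z$ by at most $M\ln(1+\theta M^{1-d})=o(1)$. We use this version from now on.

The weights $w=e^{-\beta\xi}$ on a $d$-uplet have intensity $M^{1-d}\lambda$, where

$$\lambda(dw)=\theta\,dw/w\quad\text{on }(0,1].$$

Multiplying all rates by a constant thus amounts to multiplying $\theta$ by it.

Let $Z_\varepsilon$ be the sum over all partial matchings, with a factor $\varepsilon\in(0,1]$ for each unmatched node, and let $\phi_{M,\varepsilon}=M^{-1}\mathbb E\ln Z_\varepsilon$. We have $Z\le Z_\varepsilon$ and $\mathbb EZ_\varepsilon\le(1+\theta)^M$. Together with (1), this shows that $\phi_M$ and $\phi_{M,\varepsilon}$ are locally bounded, uniformly in $M$ and $\varepsilon$. Being convex in $\beta$, they are also uniformly locally Lipschitz.

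### B. An averaging inequality

**Lemma 1.** *Give the nodes independent random labels, and let the Poisson intensity on each $d$-uplet depend on the labels of its nodes. Replacing each intensity by its average over the labels does not decrease $\mathbb E\ln Z$ or $\mathbb E\ln Z_\varepsilon$.*

*Proof.* Condition on everything except the label of a node $i$ and the hyperedges containing $i$. The partition function is then $z_0+\sum_bw_bz_b$, a sum over these hyperedges with fixed coefficients. Use

$$\ln z=\int_0^\infty(e^{-t}-e^{-tz})\frac{dt}{t}. \tag{2}$$

The Laplace transform of a Poisson sum is the exponential of a linear function of the intensity. Hence the conditional expectation of the logarithm is concave in the intensity. Apply Jensen's inequality to the label of $i$, and repeat for each node. ∎

In our applications the intensities are bounded above by a multiple of $\lambda$, and also below when $\varepsilon=0$. All these expectations are therefore finite.

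### C. Absence of a first-order transition

**Theorem 1.** *The limits $\phi_\varepsilon=\lim_M\phi_{M,\varepsilon}$ and $\phi=\lim_M\phi_M$ exist, and $\phi=\lim_{\varepsilon\to0}\phi_\varepsilon$. The function $\phi$ is continuously differentiable, so the energy and entropy are continuous in the temperature. Moreover*

$$\mathcal C=\sup_\beta\frac{-\phi(\beta)}{\beta}=\lim_{\beta\to\infty}\frac{-\phi(\beta)}{\beta}.$$

*Proof.* Fix $\theta_1,\theta_2$ and a large integer $\ell$, and put $\bar\theta=(\theta_1+\theta_2)/2$. Give the nodes uniform labels in $\{1,\dots,J\}$, where $J$ is even and $J\sim M/(\ell+\ell^{2/3})$. A $d$-uplet whose labels all equal $j$ receives intensity $\ell^{1-d}\theta_1\,dw/w$ if $j$ is odd, and $\ell^{1-d}\theta_2\,dw/w$ if $j$ is even. Other $d$-uplets receive nothing.

The average intensity is $(1+o_\ell(1))M^{1-d}\bar\theta\,dw/w$. With probability $1-o_\ell(1)$, a given label is carried by at least $\ell$ nodes of every set. Use $\ell$ of them from each set and leave the rest unmatched. Lemma 1 gives

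$$\liminf_M\phi_{M,\varepsilon}(\bar\theta)\ge\tfrac12\big[\phi_{\ell,\varepsilon}(\theta_1)+\phi_{\ell,\varepsilon}(\theta_2)\big]-o_\ell(1).$$

Taking $\theta_1=\theta_2$ proves convergence. The general case then proves that $\phi_\varepsilon$ is concave in $\theta$. The Appendix shows that $\phi_M\to\lim_{\varepsilon\to0}\phi_\varepsilon$.

So $\phi$ is convex in $\beta$ and concave in $1/\beta$. These two properties exclude corners of either sign, and $\phi$ is $C^1$. Finally, for $\beta>\beta_0$,

$$-\frac{\phi_M(\beta)}{\beta}\le\frac{\mathbb EE_0}{M}\le\frac{\phi_M(\beta_0)-\phi_M(\beta)}{\beta-\beta_0}.$$

Let $M\to\infty$ and then $\beta\to\infty$. ∎

## IV. Replica symmetric solution

### A. Cavity equation

Let $\pi$ be a law on $(0,\infty)$. A *star* is a Poisson process of hyperedges $b=(w_b,X_{b,1},\dots,X_{b,d-1})$ with intensity $\lambda\otimes\pi^{\otimes(d-1)}$. Put $P_b=\prod_jX_{b,j}$ and $Y=\sum_bw_bP_b$. We call $\pi$ an *RS solution* if

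$$1/Y\ \text{ has law }\ \pi. \tag{3}$$

This is the cavity equation of [1] at infinite chemical potential, with cavity field $\theta\ln X$.

Any solution has finite moments of small positive and negative order. Indeed, the Laplace exponent of $Y$ grows at least logarithmically, so $\mathbb EX^c<\infty$ for small $c>0$. Then $\mathbb EY^c\le\mathbb E\sum_b(w_bP_b)^c<\infty$. All the quantities below are therefore finite.

For independent $X_1,\dots,X_d$ of law $\pi$, write

$$\langle F\rangle=\int\lambda(dw)\,\mathbb EF(w,X_1,\dots,X_d),\qquad x=\frac{wX_1\cdots X_d}{1+wX_1\cdots X_d}.$$

By Mecke's formula, $\langle F\rangle$ is also the expected sum of $F$ over the hyperedges of a star. There the last field is the inverse of the sum $Y$ over the other hyperedges, and $x=w_bP_b/Y$.

The RS energy, pressure and entropy are

$$\begin{aligned}\epsilon_{RS}&=\langle x\xi\rangle=\theta\,\langle\ln(1+wX_1\cdots X_d)\rangle,\\ \phi_{RS}&=d\,\mathbb E\ln Y-(d-1)\beta\epsilon_{RS},\\ s_{RS}&=\phi_{RS}+\beta\epsilon_{RS}.\end{aligned} \tag{4}$$

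The two forms of $\epsilon_{RS}$ agree by integration by parts.

Let $H=\langle-x\ln x\rangle$ and $\bar h=\langle h(x)\rangle$, where $h$ is the binary entropy. Substituting the two expressions for $x$ gives

$$H=\mathbb E\ln Y+\beta\epsilon_{RS}-(d-1)\langle x\ln X_1\rangle,\qquad \bar h=2\beta\epsilon_{RS}-d\langle x\ln X_1\rangle.$$

Hence

$$s_{RS}=dH-(d-1)\bar h. \tag{5}$$

### B. A lower bound on the cost

**Theorem 2.** *Every RS solution satisfies $\phi(\beta)\le\phi_{RS}$. Hence $\mathcal C\ge\epsilon_{RS}-s_{RS}/\beta$.*

*Proof.* Let $\tilde Y$ be a sum like $Y$, with $P$ replaced by another nonnegative variable $\tilde P$. Let $\psi$ and $\tilde\psi$ be the two Laplace exponents. Insert $e^{-\tilde\psi}\ge e^{-\psi}(1+\psi-\tilde\psi)$ in (2). This gives

$$\mathbb E\ln(\varepsilon+\tilde Y)-\mathbb E\!\int\!\lambda(dw)\ln(1+wX\tilde P)\le c_\varepsilon, \tag{6}$$

where $X\sim\pi$ is independent of $\tilde P$ and

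$$c_\varepsilon=\mathbb E\ln(\varepsilon+Y)-\mathbb E\!\int\!\lambda(dw)\ln\Big(1+\frac{wP}{\varepsilon+Y}\Big).$$

We have used $1/(\varepsilon+Y)\le1/Y$. As $\varepsilon\to0$, $c_\varepsilon\to\mathbb E\ln Y-\beta\epsilon_{RS}$.

Define a system $S_j$ on the sets $A_{j+1},\dots,A_d$. Each $(d-j)$-uplet carries hyperedges with intensity $M^{1+j-d}\lambda$ and weights $wX_1\cdots X_j$, with fresh independent fields. Then $S_0$ is the original system. The system $S_d$ has no nodes, and each of its hyperedges contributes a factor $1+wX_1\cdots X_d$. For it, $\mathbb E\ln Z_\varepsilon=M\beta\epsilon_{RS}$.

Interpolate from $S_j$ to $S_{j-1}$ with a parameter $u\in[0,1]$. Multiply the intensity of $S_j$ by $1-u$. Add a Poisson$(uM)$ number of nodes of $A_j$, each with its hyperedges as in $S_{j-1}$.

The derivative of $M^{-1}\mathbb E\ln Z_\varepsilon$ is the expectation of the left side of (6), with

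$$\tilde P=X_1\cdots X_{j-1}\,Z_\varepsilon^{-b}/Z_\varepsilon .$$

Here $Z_\varepsilon^{-b}$ omits the nodes of a uniform $(d-j)$-uplet $b$, and (6) is applied conditionally on the current system. Replacing the Poisson number of nodes by $M$ costs $O(\sqrt M)$. Summing over $j$ gives $\phi_\varepsilon\le dc_\varepsilon+\beta\epsilon_{RS}$. Let $\varepsilon\to0$. ∎

### C. Stability

An RS solution defines stationary fields on the Poisson tree, which is the local limit of the hypergraph. It therefore defines marginals $x_a$, which sum to one around each node. It also defines a Markov random matching of the tree: a node not covered by its parent hyperedge selects a child hyperedge $b$ with probability $w_bP_b/Y$.

Our stability condition is endogeny in the sense of [19].

> **(S)** The fields are measurable functions of the costs on the tree.

The susceptibility computed in [1] tests the linearized form of this property.

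## V. Replica symmetry breaking

### A. The one-step equation

We write the $m=1$ equation in its reconstruction form [3].

A *channel* $\nu$ is a noisy observation of a bit. Its law may depend on a field $X\sim\pi$, which is independent of the bit and is also revealed. An *input channel* $\alpha$ is defined in the same way with $d-1$ fields. We use the following operations.

- A product $\otimes$ denotes conditionally independent observations of the same bit.
- In a mixture, the component used is revealed.
- We write $\nu\preceq\nu'$ if $\nu$ can be simulated from $\nu'$ while keeping the fields.

Let $I(\nu_1\otimes\dots\otimes\nu_d)$ be the $\langle\cdot\rangle$-average of the mutual information between a bit of prior $x$ and the $d$ observations. It is symmetric, multilinear under mixtures, and lies in $[0,\bar h]$. We write $I(\nu)$ when the other slots are uninformative.

Conditional independence gives *diminishing returns*. Improving one channel increases $I$, and the increase gets smaller when the other channels are improved.

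Now let a star select hyperedge $b$ with probability $w_bP_b/Y$, and observe each occupation number through $\alpha$. Let $I_\star(\alpha)$ be the expected information obtained about the selection, given the star.

The same star defines a channel $T\alpha$ with field $1/Y$. If the bit is $0$, a hyperedge is selected as above. If the bit is $1$, none is selected. In both cases we observe the star and the outputs of $\alpha$.

The one-step equation and the complexity of a solution are

$$\nu=T(\nu^{\otimes(d-1)}),\qquad \Sigma(\nu)=d\,I_\star(\nu^{\otimes(d-1)})-(d-1)\,I(\nu^{\otimes d}). \tag{7}$$

We will need some continuity. A channel is determined by the joint law of its fields and the posterior of a fair bit. Under weak convergence the channels form a compact set, the order is closed, and monotone sequences converge.

Products, $I$, $I_\star$ and $T$ are continuous. This is clear when only the finitely many hyperedges with $w>w_0$ are observed. Ignoring the others changes $I$ and $I_\star$ by at most $\langle h(x)1_{w\le w_0}\rangle$. It changes the laws defining $T\alpha$ by at most $\langle x1_{w\le w_0}\rangle$ in total variation. Both bounds tend to zero with $w_0$.

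### B. Frozen solution and main result

Equation (7) always has two solutions. The uninformative one has $\Sigma=0$. The perfect one is the frozen solution of [1], and by (5) it has $\Sigma=s_{RS}$. Our second condition is the following.

> **(C)** Every solution of (7) other than the uninformative one has $\Sigma>0$.

**Theorem 3.** *Let $d\ge3$, and suppose that an RS solution at inverse temperature $\beta$ satisfies (S) and (C). Then*

$$\phi(\beta')\ge s_{RS}-\beta'\epsilon_{RS}\qquad\text{for every }\beta'>0. \tag{8}$$

*Consequently*

$$\phi(\beta)=\phi_{RS},\qquad \epsilon_{RS}-s_{RS}/\beta\le\mathcal C\le\epsilon_{RS}.$$

The consequences follow from (8) and Theorems 1 and 2.

**Corollary.** *Suppose (S) and (C) hold along a sequence $\beta_k\to\beta_s\in(0,\infty)$ with $s_{RS}(\beta_k)\to0$. Then $\mathcal C=\lim_k\epsilon_{RS}(\beta_k)$, and $\phi(\beta)=-\beta\mathcal C$ for all $\beta\ge\beta_s$.*

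*Proof.* Theorem 3 gives the value of $\mathcal C$ and, by continuity, $\phi(\beta_s)=-\beta_s\mathcal C$. For $\beta>\beta_s$ we have $-\beta\mathcal C\le\phi(\beta)\le\phi(\beta_s)-(\beta-\beta_s)\mathcal C$. ∎

The obstacle to proving (8) is the frozen solution, through which a distant boundary determines the matching at the root. We first remove this long-range information by spatial coupling, and then plant a matching.

### C. A chain of coupled systems

Fix an integer $K$. For $z,c\in\mathbb Z$, consider the recursion

$$\bar\nu_c=\frac1K\sum_{k=0}^{K-1}\nu_{c+k},\qquad \alpha_z=\frac1K\sum_{k=0}^{K-1}\gamma_{z-k},\qquad \nu_z\leftarrow T\alpha_z . \tag{9}$$

Here $\gamma_c=\bar\nu_c^{\otimes(d-1)}$ for $c\ge0$, and $\gamma_c$ is uninformative for $c<0$.

Start from perfect channels. The iterates $\nu_z^{(r)}$ decrease in $r$ and increase in $z$. Their limits $\nu_z$ form a fixed point of (9). As $z\to\infty$, $\nu_z$ increases to a solution $\nu_\infty$ of (7).

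**Lemma 2.** *We have $\Sigma(\nu_\infty)\le d(d+1)\bar h/(2K)$. Under (C), it follows that $I(\nu_\infty)\to0$ as $K\to\infty$.*

*Proof.* Let $\alpha^u=(1-u)\alpha_{z-1}+u\alpha_z$. Switch the channel on one hyperedge of the star at a time. The remaining hyperedges inform its occupation number through $T\alpha^u$. The chain rule and Mecke's formula then give

$$\frac{d}{du}I_\star(\alpha^u)=I\big(T\alpha^u\otimes(\alpha_z-\alpha_{z-1})\big)\le I\big(\nu_{z-1}\otimes(\alpha_z-\alpha_{z-1})\big).$$

Differences are understood by linearity. The inequality is diminishing returns, since $T\alpha^u\succeq\nu_{z-1}$.

Integrate in $u$, sum over $z$, and regroup the nonnegative terms using (9):

$$I_\star(\nu_\infty^{\otimes(d-1)})\le\sum_{c\ge0}I\big(\bar\nu_{c-1}\otimes(\gamma_c-\gamma_{c-1})\big). \tag{10}$$

For $c\ge1$, put

$$\Delta_k=I\big((\bar\nu_c-\bar\nu_{c-1})\otimes\bar\nu_c^{\otimes k}\otimes\bar\nu_{c-1}^{\otimes(d-1-k)}\big).$$

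The $c$-th term of (10) is

$$\sum_{k=0}^{d-2}\Delta_k=\frac{d-1}{d}\big[I(\bar\nu_c^{\otimes d})-I(\bar\nu_{c-1}^{\otimes d})\big]+\frac1d\sum_{k=0}^{d-2}(\Delta_k-\Delta_{d-1}).$$

Since $\bar\nu_c-\bar\nu_{c-1}=(\nu_{c+K-1}-\nu_{c-1})/K$, diminishing returns gives

$$0\le\Delta_k-\Delta_{k+1}\le K^{-2}\big[I(\nu_{c+K-1})-I(\nu_{c-1})\big].$$

The right side sums over $c$ to at most $\bar h/K$. So the remainders above sum to at most $(d-1)\bar h/(2K)$.

The term $c=0$ is at most

$$I(\bar\nu_0^{\otimes d})-I(\bar\nu_{-1})\le\frac{d-1}{d}I(\bar\nu_0^{\otimes d})+\frac{\bar h}{K}.$$

Here we used $I(\bar\nu_0^{\otimes d})\le d\,I(\bar\nu_0)$ and $I(\bar\nu_0)-I(\bar\nu_{-1})\le\bar h/K$. Telescoping (10) proves the bound.

Any limit point of $\nu_\infty$ as $K\to\infty$ solves (7) and has $\Sigma\le0$. Under (C) it is uninformative. ∎

### D. Planting a matching

We now prove (8).

**Step 1: a ring model.** Fix $\varepsilon\in(0,1]$, $w_0\in(0,1)$ and $\eta>0$. Choose $K$ with $I(\nu_\infty)<\eta$, and then $L\ge K/\eta$. Choose $r$ such that $I(\nu_z^{(r)})<\eta$ for $0\le z<L$.

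Give the nodes independent uniform positions in $\mathbb Z/L\mathbb Z$. For each *center* $c$, every $d$-uplet with all positions in $\{c,\dots,c+K-1\}$ receives costs at rate $L^{d-1}K^{-d}M^{1-d}$. The average rate is $M^{1-d}$. By Lemma 1, it suffices to bound $\mathbb E\ln Z_\varepsilon(\beta')$ from below in this model.

The local limit is the same Poisson tree, with positions and centers independent of the costs. Call a hyperedge *active* if $w>w_0$ and its center lies in $\{0,\dots,L-K\}$.

Consider the Markov matching, observed at distance $r$ below a node at position $z$, along active hyperedges only. By (9), this is a degraded version of $\nu_z^{(r)}$. Its average information about the parent hyperedge is therefore less than $\eta$.

**Step 2: types.** Fix $\delta>0$. Delete the hyperedges of very small weight. Round the remaining costs up to a finite grid of mesh at most $\delta$ that contains $-\theta\ln w_0$. The *type* $\tau$ of a hyperedge consists of its center and its depth-$R$ neighborhood, unfolded into a tree.

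By (S), for fine enough data and large $R$, there is a function $\tilde x(\tau)\in[0,1)$ such that

$$\sum_{a\ni i}\tilde x_a\le1\ \text{ at every node},\qquad \langle|\tilde x-x1_{\rm active}|\rangle\le\delta. \tag{11}$$

To construct it, approximate $x1_{w>w_0}$ in $L^1$ by a local function $\hat x$. Then divide $\hat x_a$ by $\max(1,\max_{i\in a}\sum_{b\ni i}\hat x_b)$, and set it to zero on inactive hyperedges. We may also assume that $\tilde x>0$ only on finitely many types, each of positive frequency. Call these types *good*.

Split each hyperedge into $d$ half-edges, one at each of its nodes, which inherit its type. Condition on the positions and on the types of the half-edges at every node. The empirical frequencies of these data converge in probability to those on the tree.

Regrouping half-edges of equal type, one from each set, changes no type, by induction on the depth. So, conditionally, the hyperedges of each type form independent uniformly random groupings. Let $G$ be the hypergraph of good hyperedges and $\mathsf P$ its conditional law. Generate $G$ one hyperedge at a time, in uniformly random order within each type.

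**Step 3: the planted law $\mathsf Q$.** Each node $i$ independently selects one of its half-edges with probabilities $\tilde x$, or selects none. Call this choice $\sigma_i$. Selected half-edges have state $1$ and the others have state $0$.

For a good type put $p_1=\tilde x(\tau)$ and $p_0=1-p_1$. The first fraction $1-\delta$ of its hyperedges is *planted*. For each of them, draw a state $n$ with probability $p_n$, and join uniformly chosen free half-edges of that type and state, one from each set. The remaining hyperedges are formed uniformly, ignoring states.

With probability $1-o(1)$, the fraction of free half-edges in state $n$ stays within $M^{-1/3}/2$ of $p_n$ during planting. If it ever deviates by more than $M^{-1/3}$, we finish uniformly. This affects the estimates below by $o(M)$.

Given $\sigma$ and the past, a planted step has density $g+o(1)$ with respect to a uniform step, where

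$$g(n_1,\dots,n_d)=\sum_{n=0,1}p_n^{1-d}\,1\{n_1=\dots=n_d=n\}.$$

**Step 4: the two laws are close.** Let $D$ be the relative entropy of the law of $G$ under $\mathsf Q$ with respect to $\mathsf P$. By the chain rule, $D$ is the sum over planted steps of $\mathbb E[\Lambda\ln\Lambda]$. Here $\Lambda$ is the conditional expectation of the above density given the past, evaluated at a uniform $d$-uplet of free half-edges.

By Jensen's inequality, we may condition further on $\sigma_i$ for all nodes at distance at least $r$ from that $d$-uplet. We now compute the resulting posterior.

Suppose $k_n$ hyperedges of a given type have been planted in state $n$, and set $A_j$ has $N_{j,n}$ half-edges of this type and state. The likelihood of the past contains the factor

$$\prod_np_n^{k_n}\prod_{j=1}^d\frac{(N_{j,n}-k_n)!}{N_{j,n}!}.$$

Both $N_{j,n}$ and $N_{j,n}-k_n$ are asymptotically proportional to $p_n$. A bounded change of $\sigma$ preserves $\sum_nN_{j,n}$ and $\sum_nk_n$. If it changes $k_n$ by $\Delta k_n$, it therefore multiplies the factor by

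$$(1+o(1))\prod_np_n^{(1-d)\Delta k_n}.$$

So the local posterior is asymptotically the product of the node priors and of one factor $g$ for each planted hyperedge.

Explore the $d$ neighborhoods. They converge to disjoint copies of the typed tree, carrying the Markov matching with marginals $\tilde x$, with some hyperedges not yet placed. Let $O_1,\dots,O_d$ be the boundary observations.

In the limit, $\Lambda$ is a ratio of two laws for $(O_1,\dots,O_d)$. In the numerator they observe a common bit $n$, and in the denominator they observe independent bits. Writing $\mathrm{Inf}$ for mutual information, we get

$$\mathbb E[\Lambda\ln\Lambda]=\sum_j\mathrm{Inf}(n;O_j)-\mathrm{Inf}(n;O_1,\dots,O_d)\le\sum_j\mathrm{Inf}(n;O_j).$$

Missing hyperedges only reduce these informations.

The active hyperedges form a locally finite graph. As $\delta\to0$, (11) implies that the Markov law in a ball of radius $r$ converges to the one with marginals $x$. Step 1 now gives

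$$\limsup_M D/M\le d\eta+o_\delta(1). \tag{12}$$

Let $F(G)$ be $\ln Z_\varepsilon(\beta')$ computed on $G$ with the rounded costs. It is a lower bound for $\ln Z_\varepsilon(\beta')$ in the ring model. Adding one hyperedge changes $F$ by at most $\ln(1+\varepsilon^{-d})$, and $G$ has at most $(1+o(1))M\theta\ln(1/w_0)$ hyperedges.

Azuma's inequality makes $F$ sub-Gaussian under $\mathsf P$. The entropy inequality then yields

$$\mathbb E_{\mathsf P}F\ge\mathbb E_{\mathsf Q}F-C(\varepsilon,w_0,\beta,d)\sqrt{MD}. \tag{13}$$

**Step 5: entropy.** The mutual information between $\sigma$ and $G$ is at most the expected relative entropy of $\mathsf Q(\cdot\mid\sigma)$ with respect to $\mathsf P$. Each planted step contributes

$$\mathbb E[g\ln g]+o(1)=(d-1)h(\tilde x)+o(1).$$

Let $\tilde H$ be the mean entropy of $\sigma_i$. The conditional entropy of $\sigma$ given $G$ is then at least

$$M\big[d\tilde H-(d-1)\langle h(\tilde x)\rangle\big]-o(M).$$

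The planted hyperedges in state $1$ form a partial matching. It determines $\sigma$ except at $O(\delta M)$ nodes, whose choices have entropy $o_\delta(1)M$. The Gibbs variational inequality gives

$$\liminf_M\frac{\mathbb E_{\mathsf Q}F}{M}\ge d\tilde H-(d-1)\langle h(\tilde x)\rangle-\beta'\langle\tilde x\xi\rangle+d(1-\langle\tilde x\rangle)\ln\varepsilon-o_\delta(1).$$

Combine this with (12), (13) and Lemma 1. Let $\delta\to0$, then $\eta\to0$, then $w_0\to0$. By (5), we obtain $\phi_\varepsilon(\beta')\ge s_{RS}-\beta'\epsilon_{RS}$. Letting $\varepsilon\to0$ proves (8). ∎

## VI. The high-temperature phase

**Theorem 4.** *For every $d\ge3$ there is $\beta_0>0$ such that, for $\beta<\beta_0$, equation (3) has a solution satisfying (S) and (C). Hence $\phi(\beta)=\phi_{RS}$ on this interval.*

In this section constants depend only on $d$, and $\beta$ is small. We normalize the fields to have mean one and put

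$$Y=\beta\sum_bw_bP_b,\qquad \kappa=\mathbb E[1/Y].$$

If $1/(\kappa Y)$ has the law of $X$, then $(\beta\kappa)^{1/d}X$ solves (3).

### A. A Poisson estimate

Let $(P,P')$ be nonnegative, with means one and second moments at most $B=2^{d-1}$. Form $Y$ and $Y'$ from the same Poisson process.

We have $\int_0^1(1-e^{-wz})\,dw/w\ge\ln(1+z)$, and $\ln(1+z)/z$ is convex. Jensen's inequality under the size-biased law therefore gives

$$\mathbb Ee^{-tY-t'Y'}\le\big(1+\beta B(t+t')\big)^{-1/(\beta B)}. \tag{14}$$

In particular, $1\le\kappa\le1+C\beta$ and $\mathbb EY^{-2}\le1+C\beta$.

Put $v=\beta w(P-P')$ and $z=\beta w(tP+t'P')$, and let $\int$ denote integration against the intensity. Since $\int v=0$,

$$\mathbb E\big[(Y-Y')^2e^{-tY-t'Y'}\big]=\mathbb Ee^{-tY-t'Y'}\Big[\int v^2e^{-z}+\Big(\int v(e^{-z}-1)\Big)^2\Big].$$

By Cauchy–Schwarz, the bracket is at most

$$\tfrac\beta2\,\mathbb E(P-P')^2\,\big[1+\tfrac12\beta B(t+t')^2\big].$$

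Integrate against $t^{a-1}t'^{\,3-a}$ and use (14). For $a=2,3$ this gives

$$\mathbb E\frac{(Y-Y')^2}{Y^aY'^{\,4-a}}\le C\beta\,\mathbb E(P-P')^2. \tag{15}$$

### B. Existence and stability

Consider nonnegative fields with mean one and second moment at most $2$. By (14), the map $X\mapsto1/(\kappa Y)$ preserves this class.

For coupled fields in the class, $\mathbb E(P-P')^2\le C\,\mathbb E(X-X')^2$. By (15) with $a=2$, the map contracts the $L^2$ distance by a factor $C\sqrt\beta$. It therefore has a unique fixed law in the class.

Run the same recursion on the tree, starting from constant fields at depth $r$. The result is a function of the costs, and it converges in $L^2$ to the stationary field. This proves (S).

### C. Positivity of the complexity

Mecke's formula and (14) give $\langle x^2\rangle\le C\beta$, so $H\ge-\ln\langle x^2\rangle\ge\ln\theta-C$. Also $\bar h\le H+1$. By (5),

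$$s_{RS}\ge\ln\theta-C>0.$$

This settles the perfect solution.

Let $\nu$ be any other solution with $\Sigma(\nu)\le0$. Let $\rho$ be its likelihood ratio of bit $1$ to bit $0$, evaluated under bit $0$, and put $X'=X\rho$. Form $P'$ and $Y'$ from these fields. Under bit $1$, the likelihood ratio of bit $0$ for the output channel is $Y'/Y$.

Since $\nu$ is not perfect, $\mathbb P(\rho>0)>0$, so $Y'>0$ almost surely. The fixed point equation then gives $\mathbb E[\rho\mid X]=1$, and hence $\mathbb E[Y'/Y]=1$. The two laws of the channel are thus equivalent, and

$$\mathbb EX'^2=\kappa^{-2}\,\mathbb E\frac1{YY'},\qquad \mathbb E(X'-X)^2=\kappa^{-2}\,\mathbb E\frac{(Y-Y')^2}{Y^3Y'}. \tag{16}$$

Let $H'$ be the posterior entropy of the selection at a star. Then $I_\star(\nu^{\otimes(d-1)})=H-H'$.

By the fixed point equation, $\bar h-I(\nu^{\otimes d})$ is the expected sum of the posterior binary entropies at the star. This sum is at least $H'$. So $\Sigma(\nu)\ge s_{RS}-H'$, and $H'\ge\ln\theta-C$.

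On the other hand, Mecke's formula gives, with $P'$ independent of $(Y,Y')$,

$$\begin{aligned}H'&=\mathbb E\sum_b\frac{\beta w_bP_b'}{Y}\ln\frac{Y'}{\beta w_bP'_b}\\&\le\mathbb E\Big[\frac{P'}{Y}\int_0^1\ln\Big(1+\frac{\theta Y'}{wP'}\Big)dw\Big]\\&\le\kappa\Big(1+\mathbb E\big[P'\ln(1+\theta/P')\big]\Big).\end{aligned}$$

The last step applies Jensen's inequality with weight $1/(\kappa Y)$, under which $Y'$ has mean $1/\kappa\le1$.

Comparing the two bounds on $H'$ shows that

$$\mathbb E\big[P'\ln(\beta+1/P')\big]\ge-C.$$

The integrand is always at most $1$. When $P'>A$ and $\beta\le1/A$, it is at most $-P'\ln(A/2)$. Hence there is a constant $A$ with $\mathbb E[P';\,P'\le A]\ge0.9$.

Keeping only these terms in $Y'$, we obtain

$$\mathbb Ee^{-tY'}\le(1+\beta At)^{-0.9/(\beta A)}.$$

So $\mathbb EY'^{-2}\le0.9^{-2}+C\beta$. By (16) and Cauchy–Schwarz, $\mathbb EX'^2\le2$.

We can now apply (15) with $a=3$ to (16), which gives

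$$\mathbb E(X'-X)^2\le C\beta\,\mathbb E(X'-X)^2 .$$

Thus $X'=X$ and $\nu$ is uninformative. This proves (C). ∎

## VII. Conclusion

For every $d\ge3$, the entropy of the multi-index matching problem is continuous, the cavity prediction is a lower bound on the optimal cost, and the RS free energy is exact at high temperature. Conditions (S) and (C), if they hold up to the entropy crisis, imply the full frozen scenario, including the value of the optimum. No further test for a first-order transition or for deeper replica symmetry breaking is needed.

For $d=3$, the computations in [1] place the linear instability at $\beta\simeq0.6$, beyond $\beta_s\simeq0.412$, and find no discontinuous one-step transition before $\beta_s$. This is evidence for (S) and (C), but it is not a proof. Establishing them at $\beta_s$ is the step still needed for the value $3.126$, and likewise for $7.703$ when $d=4$.

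## Appendix: From partial to perfect matchings

Let $\phi_0=\lim_{\varepsilon\to0}\phi_\varepsilon$. Clearly $\limsup_M\phi_M\le\phi_0$. We prove the reverse inequality.

Fix a small $\zeta>0$. Declare each node *spare* with probability $\zeta$ and *ordinary* otherwise. Put $M'=\lfloor(1-\zeta-\zeta/(16d))M\rfloor$. Superpose independent cost processes with the following rates:

- $M'^{\,1-d}$ on $d$-uplets of ordinary nodes;
- $\sqrt\zeta\,(\zeta M)^{1-d}$ on $d$-uplets with exactly one ordinary node;
- $(\zeta M)^{1-d}$ on $d$-uplets of spare nodes;
- $\zeta M^{1-d}$ on all $d$-uplets.

The average rate is $(1+O(\sqrt\zeta))M^{1-d}$.

With high probability each set has $\zeta M+o(M)$ spare nodes. Choose $M'$ ordinary nodes in each set, and consider $Z_\varepsilon$ for the first process on them.

The partial matchings that leave more than $\zeta M/(16d)$ of these nodes unmatched per set have expected total weight at most $\varepsilon^{\zeta M/16}(1+\theta)^M$. By (1) and Markov's inequality, for small $\varepsilon$ the other partial matchings carry at least half of $Z_\varepsilon$ with high probability.

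Each of these can be completed cheaply. It leaves at most $\zeta M/(4d)$ ordinary nodes per set. Match these nodes one at a time, using the cheapest available hyperedge of the second process. At least $\zeta M/2$ spare nodes remain free in each set, so each step has expected cost at most $2^{d-1}/\sqrt\zeta$.

The remaining spare nodes are equally numerous in all sets. By (1), the third process matches them at expected cost $O(\zeta M)$. The total expected cost of a completion is thus $O(\sqrt\zeta M)$.

Distinct partial matchings have distinct completions, and the second and third processes are independent of the first. By Jensen's inequality, on the above event the conditional expectation of $\ln Z$ is at least $\ln(Z_\varepsilon/2)-O(\beta\sqrt\zeta M)$.

On the complementary event we use the fourth process and (1). That event contributes $o(M)$.

Lemma 1 and the uniform Lipschitz bound now give $\liminf_M\phi_M\ge\phi_0-O(\sqrt\zeta)$. Let $\zeta\to0$. ∎
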